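\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Real}{Re}
\def\pa{\partial}
\def\Om{\Omega}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\ph{\varphi}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\X{\mathbb X}
\def\D{\mathbb D}
\def\E{\mathbb E}
\def\F{\mathbb F}
\def\LL{\mathbb L}

\title[The Cahn-Hilliard-Gurtin system]{A short proof of maximal $L_p$-regularity for the Cahn-Hilliard-Gurtin system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Wilke's theorem on optimal $L_p$-regularity for the linear Cahn-Hilliard-Gurtin system in a bounded domain, under the original hypotheses. Eliminating the chemical potential leaves a heat equation in which a bounded nonlocal operator acts on the time derivative. This operator commutes with the Laplacian up to a compact error, and a Cauchy integral around its spectrum reduces the problem to the ordinary heat equation. We also give short derivations of the nonlinear consequences: local well-posedness, global well-posedness and convergence to equilibrium.
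\end{abstract}

\maketitle

\section{Introduction}

Let a binary mixture occupy a bounded domain $\Om\subset\R^n$ with boundary $\Ga\in C^3$ and outer normal $\nu$. Its state is described by a conserved order parameter $\psi$ with free energy
$$E(\psi)=\int_\Om\Big(\frac12|\nabla\psi|^2+\Phi(\psi)\Big)\,dx.$$
In the Cahn-Hilliard model the chemical potential $\mu$ is the variational derivative of $E$ and the mass flux is $-\nabla\mu$. \textsc{Gurtin} \cite{Gur} derived more general constitutive laws from a balance of microforces. They allow both the flux and $\mu$ to depend on $\pa_t\psi$ and $\nabla\mu$, and they lead to the system
\begin{equation}\label{CHG}
\begin{aligned}
\pa_t\psi-\diver(a\,\pa_t\psi)&=\diver(b\nabla\mu)+f&&\text{in }J\times\Om,\\
\mu-c\cdot\nabla\mu&=\beta\pa_t\psi-\De\psi+\Phi'(\psi)+g&&\text{in }J\times\Om,\\
b\,\pa_\nu\mu=h_1,\quad\pa_\nu\psi&=h_2&&\text{on }J\times\Ga,\\
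\psi(0)&=\psi_0&&\text{in }\Om,
\end{aligned}
\end{equation}
where $J=[0,T]$. We look for solutions with
$$\psi\in Z^1:=H_p^1(J;H_p^1(\Om))\cap L_p(J;H_p^3(\Om)),\qquad \mu\in Z^2:=L_p(J;H_p^2(\Om)).$$
Except in Section 4, the coefficients are real, depend only on $x$, and satisfy the assumptions of \cite{W}:
\begin{itemize}
\item $\beta>0$ is constant, $a,c\in C^1(\overline\Om)^n$ and $b\in C^1(\overline\Om)$;
\item $\diver a=\diver c=0$ in $\Om$ and $a\cdot\nu=c\cdot\nu=0$ on $\Ga$;
\item for some $\ep>0$, all $x\in\overline\Om$ and all $(z_0,z_1)\in\R\times\R^n$,
\begin{equation}\tag{H}
\beta z_0^2+z_0\,(a+c)\cdot z_1+b|z_1|^2\ge\ep(z_0^2+|z_1|^2).
\end{equation}
\end{itemize}

Variational results for Gurtin's equations are due to \textsc{Miranville} \cite{Mir}, among others, and convergence to equilibrium was obtained by \textsc{Miranville \& Rougirel} \cite{MR} under a smallness condition on the coefficients. The $L_p$-theory is due to \textsc{Wilke} \cite{W}. Its central result, \cite[Theorem 4.3]{W}, characterizes the data for which the linear problem has a solution in $Z^1\times Z^2$. The proof there, the only one we know of, treats $\R^n$ by operator-valued multipliers and then passes to the half space. It continues with perturbation results for both model problems, divergence-free extensions of the coefficients, localization, a separate estimate for $\mu$, and Fredholm homotopies.

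We replace these steps by an argument carried out directly in $\Om$. Solving the first equation for $\mu$ turns the linear system into
$$P\pa_tu+Au=F,$$
where $A$ is the negative Neumann Laplacian and $P$ is a bounded operator. An integration by parts shows that $P$ and $A$ commute up to a compact error. This allows us to replace $P$ by complex numbers $z$ on a circle around its spectrum, and $z\pa_t+A$ is a heat operator. The proof uses only the classical theory of traces, of scalar elliptic equations and of the heat equation, in the form listed in Section 3. No result of \cite{W} is used.

Our contour integral is modelled on the operator sum method of \textsc{Da Prato \& Grisvard} \cite{DG}. Sums and products of non-commuting operators have been treated under quantitative commutator estimates by \textsc{Monniaux \& Pr\"uss} \cite{MP}, \textsc{Weber} \cite{Web} and \textsc{Haller-Dintelmann \& Hieber} \cite{HH}. Here one factor is bounded, so the contour is closed and compactness of the commutator is enough.

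Section 2 contains the abstract argument, and Section 3 the main result, Theorem \ref{main}. The remaining sections recover the nonlinear theorems of \cite{W}. In Sections 4 and 5 we obtain local and global well-posedness by shortened versions of the contraction and energy arguments of that paper. In Section 6 we prove convergence to equilibrium, without first establishing compactness of the orbit.

\section{The Linear Problem in a Banach Space}

Let $1<p<\infty$ and let $A$ be a densely defined, invertible, sectorial operator in a complex Banach space $X$. We set
$$\X=L_p(J;X),\qquad \D=\{u\in H_p^1(J;X)\cap L_p(J;D(A)):u(0)=0\}.$$
Bounded operators on $X$ act on $\X$ pointwise in time, and $[\cdot,\cdot]$ denotes the commutator.

\begin{thm}\label{abs}
Let $P$ be a bounded operator on $X$, and assume the following.
\begin{enumerate}
\item[(a)] $z\pa_t+A:\D\to\X$ is an isomorphism whenever $\Real z>0$ and $T>0$.
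\item[(b)] The spectrum of $P$ lies in the half plane $\Real z>0$.
\item[(c)] There is a compact operator $K$ on $X$ with $A^{-1}PAu=Pu-Ku$ for all $u\in D(A)$.
\end{enumerate}
Then $P\pa_t+A:\D\to\X$ is an isomorphism for every $T>0$.
\end{thm}

\begin{proof}
It suffices to treat one small $T$. Indeed, a solution on $[0,t_0]$ can be extended to a function of the same regularity on $[0,t_0+T]$, and subtracting the extension leaves a problem of the same type on $[t_0,t_0+T]$. Thus existence and uniqueness propagate in steps of fixed length.

Put $S=(\pa_t+A)^{-1}$ and $R=AS$, so that $\pa_tS=I-R$. We have to invert the bounded operator
$$M:=(P\pa_t+A)S=P(I-R)+R$$
on $\X$. By (a), its scalar analogue $M_z:=z(I-R)+R$ is invertible for $\Real z>0$, and $M_z^{-1}$ is holomorphic in $z$. Extending right-hand sides by zero, we see that the norms of $R$ and $M_z^{-1}$ for $T\le1$ do not exceed those for $T=1$. Moreover $\|S\|\le T\|\pa_tS\|\le CT$.

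\emph{Step 1: $\|[R,P]\|\to0$ as $T\to0$.}
Let $h\in\X$ and $u=Sh$. By (c), the function $y:=A^{-1}PAu=(P-K)u$ belongs to $\D$, and
$$\pa_ty+Ay=(P-K)\pa_tu+PAu=Ph-K(I-R)h.$$
Applying $R$ to the right-hand side therefore gives $Ay=PRh$. This means that
$$[R,P]=RK(I-R).$$
Since $K$ is compact and $m(m+A)^{-1}\to I$ strongly, the operators $K_m:=m(m+A)^{-1}K$ converge to $K$ in norm as $m\to\infty$. Each $AK_m$ is bounded, and $RK_m=SAK_m$. Hence
$$\|RK\|\le C\|K-K_m\|+CT\|AK_m\|,$$
and the claim follows by choosing first $m$ large and then $T$ small.

\emph{Step 2: an approximate inverse.}
By (b) there is a positively oriented circle $\gamma$ in the half plane $\Real z>0$ which surrounds the spectrum of $P$. From $M=M_z-(z-P)(I-R)$ we obtain
$$(z-P)^{-1}MM_z^{-1}=(z-P)^{-1}-(I-R)M_z^{-1}.$$
The last term is holomorphic inside $\gamma$. Therefore
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_\gamma(z-P)^{-1}MM_z^{-1}\,dz=I.
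\end{equation}
We have $[M,P]=(I-P)[R,P]$ and $[M,M_z]=(1-z)[P,R](I-R)$. By the rule $[M,Y^{-1}]=-Y^{-1}[M,Y]Y^{-1}$, the commutators of $M$ with $(z-P)^{-1}$ and with $M_z^{-1}$ have norm at most $C\|[R,P]\|$, uniformly for $z\in\gamma$ and $T\le1$. Moving $M$ to the left or to the right in \eqref{cauchy}, we find that
$$Q:=\frac1{2\pi i}\int_\gamma(z-P)^{-1}M_z^{-1}\,dz$$
satisfies $\|MQ-I\|+\|QM-I\|\le C\|[R,P]\|$. By Step 1 this is less than $1$ for small $T$. Then $MQ$ and $QM$ are invertible, and hence so is $M$.
\end{proof}

\section{The Linear Cahn-Hilliard-Gurtin Problem in a Bounded Domain}

In this section functions are complex valued, $1<p<\infty$, and $p'$ is the conjugate exponent. Spaces and integrals are taken over $\Om$ unless indicated otherwise. We write $\overline v$ for the mean value of $v$, and we set
\begin{gather*}
L_{p,0}=\{v\in L_p:\overline v=0\},\qquad V_p=H_p^1\cap L_{p,0},\qquad H^2_{p,N}=\{v\in H_p^2\cap L_{p,0}:\pa_\nu v=0\},\\
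Y^1=L_p(J;W_p^{1-1/p}(\Ga)),\qquad Y^2=W_p^{1-1/2p}(J;L_p(\Ga))\cap L_p(J;W_p^{2-1/p}(\Ga)).
\end{gather*}
Let $A=-\De$ in $V_p$, with domain $D(A)=H_p^3\cap H^2_{p,N}$. We use four classical facts.

\begin{enumerate}
\item[(F1)] \emph{Traces} \cite{DHP,PS}. We have $Z^1\hookrightarrow C(J;B_{pp}^{3-2/p})$, and every element of $B_{pp}^{3-2/p}$ is the initial value of a function in $Z^1$. The map $\pa_\nu:H_p^2\to W_p^{1-1/p}(\Ga)$ has a bounded right inverse. The boundary trace maps $H_p^1(J;L_p)\cap L_p(J;H_p^2)$ into $Y^2$. If $p\ne3/2$, every $h\in Y^2$, with $h(0)=0$ in case $p>3/2$, is the trace of a function in this space which vanishes at $t=0$.

\item[(F2)] \emph{Scalar elliptic equations} \cite{ADN,Am}. Let $B\in C^1(\overline\Om;\C^{n\times n})$ have uniformly positive definite Hermitian part. Then $-\diver(B\nabla\,\cdot)$, plus any lower order terms with bounded coefficients, is a Fredholm operator of index zero from $\{v\in H_p^2:\nu\cdot B\nabla v=0\}$ to $L_p$. Its kernel does not depend on $p$.

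\item[(F3)] \emph{The Neumann problem} \cite{ADN,SS}. The bilinear form $\langle v,\phi\rangle:=\int\nabla v\cdot\nabla\phi$ identifies $V_p$ with the dual of $V_{p'}$. A weak solution $v\in V_p$ of $\De v=f\in H_p^1$, $\pa_\nu v=h\in W_p^{2-1/p}(\Ga)$ belongs to $H_p^3$, with the corresponding estimate. In particular $A$ is invertible.

\item[(F4)] \emph{The heat equation.} The operator $A$ is densely defined and sectorial in $V_p$ and satisfies condition (a) of Theorem \ref{abs}.
\end{enumerate}
For (F4), recall that suitable shifts of the negative Neumann Laplacian in $L_p$ have a bounded $H^\infty$-calculus of arbitrarily small angle \cite{DDHPV}. The Dore-Venni theorem \cite{DV} then gives (a) in $L_p$. The square root of the shifted operator is an isomorphism from $H_p^1$ to $L_p$ \cite{Am,See}, and it transfers the result to $H_p^1$ and hence to the invariant subspace $V_p$.

Write $D_a=I-a\cdot\nabla$. Since $a$ is divergence free and tangential,
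\begin{equation}\label{transp}
\int(D_av)\,\phi=\int v\,D_{-a}\phi,\qquad v\in H_p^1,\ \phi\in H_{p'}^1.
\end{equation}
In particular $D_a$ preserves mean values. The same holds for $D_c$. Condition (H) gives $b\ge\ep$, so by (F2) the operator $-\diver(b\nabla\,\cdot)$ has a bounded inverse $G:L_{p,0}\to H^2_{p,N}$. By Green's formula $G$ is symmetric. The operator which arises from eliminating $\mu$ is
$$P:=\beta+D_cGD_a.$$
It is bounded on $V_p$. The next two lemmas verify conditions (b) and (c) for it.

\begin{lem}\label{spec}
The spectrum of $P$ lies in the half plane $\Real z>0$.
\end{lem}

\begin{proof}
Let $\Real z\le0$ and $\la=\beta-z$. Consider the differential operator
$$\mathcal L\mu:=D_aD_c\mu-\la\diver(b\nabla\mu)=\mu-(a+c)\cdot\nabla\mu-\diver(B\nabla\mu),$$
where $B\xi=\la b\,\xi-(c\cdot\xi)a$. Taking $z_0=-c\cdot\xi$ and $z_1=\beta\xi$ in (H) gives
$$\beta b|\xi|^2-(a\cdot\xi)(c\cdot\xi)\ge\ep\beta|\xi|^2,\qquad\xi\in\R^n,$$
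an inequality which also appears in \cite{MR,W}. Applying it to real and imaginary parts, we see that the Hermitian part of $B$ is at least $\ep\beta$. Also $\nu\cdot B\nabla\mu=\la b\,\pa_\nu\mu$ on $\Ga$.

Suppose that $\mu\in H_2^2$, $\mathcal L\mu=0$ and $\pa_\nu\mu=0$. Multiply by the complex conjugate of $\mu$, integrate, and take real parts. As $\int(a+c)\cdot\nabla|\mu|^2=0$, we obtain $|\mu|_2^2+\ep\beta|\nabla\mu|_2^2\le0$, so $\mu=0$. By (F2), and because $\mathcal L$ preserves mean values, $\mathcal L:H^2_{p,N}\to L_{p,0}$ is an isomorphism.

Thus $\la+D_a(D_cG)=\mathcal LG$ is invertible on $L_{p,0}$. Interchanging the two factors, we conclude that $P-z=\la+(D_cG)D_a$ is invertible on $V_p$, with inverse $\la^{-1}(I-D_c\mathcal L^{-1}D_a)$.
\end{proof}

\begin{lem}\label{comm}
There is a compact operator $K$ on $V_p$ such that $A^{-1}PAv=Pv-Kv$ for all $v\in D(A)$.
\end{lem}

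\begin{proof}
By \eqref{transp} and the symmetry of $G$, the operator $P':=\beta+D_{-a}GD_{-c}$ on $V_{p'}$ satisfies $\int(Pv)\phi=\int v\,P'\phi$. For $v\in D(A)$ and $\phi\in V_{p'}$ it follows that
$$\langle A^{-1}PAv,\phi\rangle=\int(PAv)\,\phi=\int(Av)\,P'\phi=\langle v,P'\phi\rangle.$$
So the required identity holds for the bounded operator $K$ defined, through (F3), by
$$\langle Kv,\phi\rangle=\langle Pv,\phi\rangle-\langle v,P'\phi\rangle=\langle D_c\mu,\phi\rangle-\langle v,D_{-a}\eta\rangle,$$
where $v\in V_p$, $\mu:=GD_av\in H^2_{p,N}$ and $\eta:=GD_{-c}\phi\in H^2_{p',N}$.

To see that $K$ is compact we use an identity of Rellich type. With $e(c):=\nabla c+\nabla c^{\mathsf T}$, the product rule gives, for smooth $\phi$,
$$\nabla(c\cdot\nabla\mu)\cdot\nabla\phi+\nabla\mu\cdot\nabla(c\cdot\nabla\phi)=e(c)\nabla\mu\cdot\nabla\phi+c\cdot\nabla(\nabla\mu\cdot\nabla\phi).$$
The last term has integral zero. Since $\pa_\nu\mu=0$, Green's formula yields
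$$\langle D_c\mu,\phi\rangle=-\int\De\mu\;D_{-c}\phi-\int e(c)\nabla\mu\cdot\nabla\phi,$$
and by density this holds for all $\phi\in V_{p'}$. In the same way,
$$\langle v,D_{-a}\eta\rangle=-\int\De\eta\;D_av+\int e(a)\nabla v\cdot\nabla\eta.$$
Now insert $D_{-c}\phi=-b\De\eta-\nabla b\cdot\nabla\eta$ and $D_av=-b\De\mu-\nabla b\cdot\nabla\mu$, and subtract. The top order terms $\int b\,\De\mu\,\De\eta$ cancel, and we are left with
$$\langle Kv,\phi\rangle=\int\big(\De\mu\,\nabla b-e(a)\nabla v\big)\cdot\nabla\eta-\int\big(\De\eta\,\nabla b+e(c)\nabla\phi\big)\cdot\nabla\mu.$$
The two integrals are bounded by $C|v|_{V_p}|\nabla\eta|_{p'}$ and $C|\nabla\mu|_p|\phi|_{V_{p'}}$, respectively. The maps $v\mapsto\nabla\mu\in L_p$ and $\phi\mapsto\nabla\eta\in L_{p'}$ are compact, since they factor through $H_p^1$ and $H_{p'}^1$. Hence the second integral defines a compact operator, and the first defines an operator with compact adjoint. So $K$ is compact.
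\end{proof}

We can now prove the main result, which is \cite[Theorem 4.3]{W}.

\begin{thm}\label{main}
Let $1<p<\infty$, $p\ne3/2$ and $J=[0,T]$. Problem \eqref{CHG} with $\Phi=0$ has a unique solution $(\psi,\mu)\in Z^1\times Z^2$ if and only if
\begin{enumerate}
\item[(i)] $f\in L_p(J;L_p(\Om))$ and $g\in L_p(J;H_p^1(\Om))$;
\item[(ii)] $h_1\in Y^1$ and $h_2\in Y^2$;
\item[(iii)] $\psi_0\in B_{pp}^{3-2/p}(\Om)$, and $\pa_\nu\psi_0=h_2|_{t=0}$ in case $p>3/2$.
\end{enumerate}
The solution depends continuously on the data.
\end{thm}

\begin{proof}
Necessity follows from the equations and from (F1), applied to $\psi$ and $\nabla\psi$. Conversely, assume (i)--(iii).

\emph{Step 1: homogeneous data.}
By (F1), choose $\mu_1\in Z^2$ with $b\,\pa_\nu\mu_1=h_1$ and $\psi_1\in Z^1$ with $\psi_1(0)=\psi_0$. Then $h:=h_2-\pa_\nu\psi_1\in Y^2$ vanishes at $t=0$ if $p>3/2$. As $\nu\in C^2$, there is a vector field $w\in H_p^1(J;L_p)\cap L_p(J;H_p^2)$ with $w(0)=0$ and $w|_\Ga=h\nu$. Define $\psi_2\in H_p^1(J;V_p)$ by
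$$\langle\psi_2(t),\phi\rangle=\int w(t)\cdot\nabla\phi,\qquad\phi\in V_{p'}.$$
Then $\psi_2(0)=0$, $\De\psi_2=\diver w$ and $\pa_\nu\psi_2=h$, so $\psi_2\in Z^1$ by (F3). After subtracting $(\psi_1+\psi_2,\mu_1)$ we may assume $h_1=h_2=\psi_0=0$, with new $f,g$ as in (i). After subtracting the spatially constant pair $(\int_0^t\overline f\,ds,\ \beta\overline f+\overline g)$ we may also assume $\overline f=\overline g=0$.

\emph{Step 2: elimination of $\mu$.}
Integrating the two equations over $\Om$ shows that any solution has $\overline\psi=\overline\mu=0$. The problem is thus to find $\psi\in\D$, with $X=V_p$, and $\mu\in L_p(J;H^2_{p,N})$ such that
$$\mu=G(f-D_a\pa_t\psi),\qquad D_c\mu=\beta\pa_t\psi+A\psi+g.$$
The first equation defines $\mu$, in the required class, for every $\psi\in\D$. The second then reads
$$P\pa_t\psi+A\psi=D_cGf-g\in L_p(J;V_p).$$
By (F4) and Lemmas \ref{spec} and \ref{comm}, Theorem \ref{abs} provides exactly one solution $\psi\in\D$. Continuous dependence follows from the open mapping theorem.
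\end{proof}

By uniqueness, real data give real solutions. From now on all functions are real.

\section{Local Well-Posedness}

Let $p>n+2$, so that $B_{pp}^{3-2/p}\hookrightarrow C^2(\overline\Om)$, and let the data satisfy (i)--(iii) on $J_0=[0,T_0]$. In this section $a,b,c$ are functions of $(x,\psi,\nabla\psi)$ with components in $C^1(\overline\Om;C^{2-}(\R\times\R^n))$, and $\Phi\in C^{3-}(\R)$. Here $C^{k-}$ means that the derivatives of order $k-1$ are locally Lipschitz. We suppose that the coefficients evaluated at $(x,\psi_0(x),\nabla\psi_0(x))$ satisfy the assumptions of Section 1.

Put $\E=Z^1\times Z^2$ and $\F=L_p(J;L_p)\times L_p(J;H_p^1)\times Y^1$, and let $\|\cdot\|_\infty$ be the norm of $C(J;C^2(\overline\Om))$. For $w$ in the latter space and $U=(u,v)\in\E$, define $N(w)=(0,\Phi'(w),0)$ and
$$\LL(w)U=\big(\pa_tu-\diver(a\,\pa_tu+b\nabla v),\ \ v-c\cdot\nabla v-\beta\pa_tu+\De u,\ \ b\,\pa_\nu v\big),$$
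with the coefficients evaluated at $(x,w,\nabla w)$. By the chain rule, the coefficients and $\Phi'(w)$ define maps $C^2(\overline\Om)\to C^1(\overline\Om)$ which are Lipschitz on bounded sets. Hence, for $w,\tilde w$ in a bounded set,
\begin{equation}\label{lip}
\begin{aligned}
|(\LL(w)-\LL(\tilde w))U|_\F&\le C\|w-\tilde w\|_\infty|U|_\E,\\
|N(w)-N(\tilde w)|_\F&\le CT^{1/p}\|w-\tilde w\|_\infty.
\end{aligned}
\end{equation}

Let ${}_0\E=\{(u,v)\in\E:u(0)=0,\ \pa_\nu u=0\}$. By Theorem \ref{main}, $\LL(\psi_0):{}_0\E\to\F$ is an isomorphism. The norm of its inverse is bounded uniformly for $T\le T_0$, as one sees by extending the data by zero. Similarly, reflection at $t=T$ shows that $\|u\|_\infty\le C|U|_\E$ on ${}_0\E$, with $C$ independent of $T$.

Let $U^*=(u^*,v^*)$ solve the linear problem on $J_0$ with the given data and with coefficients frozen at $\psi_0$. Then $(\psi,\mu)=U^*+U$ solves \eqref{CHG} if and only if $U\in{}_0\E$ is a fixed point of
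$$\mathcal TU:=\LL(\psi_0)^{-1}\Big[\big(\LL(\psi_0)-\LL(u^*+u)\big)(U^*+U)+N(u^*+u)\Big].$$
The nondecreasing function $\rho(T):=\|u^*-\psi_0\|_\infty+|U^*|_\E+T^{1/p}$ tends to zero as $T\to0$. On the ball $|U|_\E\le r\le1$, the estimates \eqref{lip} give
$$|\mathcal TU-\mathcal T\tilde U|_\E\le C(r+\rho(T))|U-\tilde U|_\E,\qquad|\mathcal T0|_\E\le C\rho(T).$$
Choose $r$ and then $T$ so that $C(r+\rho(T))\le1/2$ and $C\rho(T)\le r/4$. On every interval $[0,t]\subset J$, the map $\mathcal T$ then has exactly one fixed point in the ball, and its norm is at most $r/2$.

Let $U'$ be any fixed point on $J$. Its norm on $[0,t]$ is continuous in $t$, starts at zero, and cannot take values in $(r/2,r]$. So $U'$ lies in the ball. We have proved \cite[Theorem 5.2]{W}:

\begin{thm}\label{local}
Under the assumptions of this section, there is $T\in(0,T_0]$ such that the quasilinear problem \eqref{CHG} has exactly one solution $(\psi,\mu)\in Z^1\times Z^2$ on $[0,T]$.
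\end{thm}

\begin{rem}\label{semi}
If $a,b,c$ depend only on $x$ and $n\le3$, the conclusion holds for all $p\ge2$. Indeed, $\LL$ is then independent of $w$, and we may replace $C^2(\overline\Om)$ by $C(\overline\Om)\cap H_p^1$. This space contains $B_{pp}^{3-2/p}$, and $w\mapsto\Phi'(w)\in H_p^1$ is Lipschitz on its bounded subsets.
\end{rem}

\section{Global Well-Posedness}

We return to coefficients depending only on $x$. Let $n\le3$ and $p\ge2$. Let the data satisfy (i)--(iii) on $J_0=[0,T_0]$, and let $h_2\in H_p^1(J_0;L_p(\Ga))$. Assume that $\Phi\in C^{3-}(\R)$ satisfies, for all $s\in\R$,
\begin{align}
\Phi(s)&\ge-\tfrac{\eta}{2}s^2-c_0,\label{P1}\\
|\Phi'(s)|&\le(c_1\Phi(s)+c_2s^2+c_3)^\theta,\label{P2}\\
|\Phi''(s)|&\le C(1+|s|^\alpha).\label{P3}
\end{align}
Here $c_j>0$, $\theta\in(0,1)$, $\eta>0$ is smaller than the first positive Neumann eigenvalue, and $\alpha\ge1$, with $\alpha<4$ if $n=3$. Remark \ref{semi} gives a unique solution on a maximal interval with endpoint $T_*\le T_0$. We derive bounds on $[0,T]$ that are independent of $T<T_*$.

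Put $m=\int f+\int_\Ga h_1$ and $\delta^2=|\pa_t\psi|_2^2+|\nabla\mu|_2^2$. Integration of the two equations gives
$$|\Om|\,\pa_t\overline\psi=m,\qquad|\Om|\,\overline\mu=\beta m-\int_\Ga h_2+\int\big(\Phi'(\psi)+g\big).$$
In particular $\overline\psi$ is bounded. By \eqref{P1} and Poincar\'e's inequality, for a large constant $C_0$ the function $\mathcal E:=E(\psi)-\int_\Ga h_2\psi+C_0$ satisfies
$$1+|\psi|_{H_2^1}^2+\int|\Phi(\psi)|\le C\mathcal E.$$
Testing the two equations with $\mu$ and $\pa_t\psi$ and using (H), we find
\begin{equation}\label{energy}
\frac{d\mathcal E}{dt}+\ep\delta^2\le m\overline\mu+\int f(\mu-\overline\mu)+\int_\Ga h_1(\mu-\overline\mu)-\int g\,\pa_t\psi-\int_\Ga\psi\,\pa_th_2.
\end{equation}
By \eqref{P2} we have $|\overline\mu|\le C(|m|+|g|_2+\mathcal E)$. The inequalities of Poincar\'e and Young and the trace theorem now give $d\mathcal E/dt\le k\mathcal E$, where
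$$k=C\big(1+|f|_2^2+|g|_2^2+|h_1|_{2,\Ga}^2+|\pa_th_2|_{2,\Ga}\big)\in L_1(J_0).$$
By Gronwall's lemma, $\psi$ is bounded in $H_2^1$. Note that \eqref{P2} was needed only for the term $m\overline\mu$.

Next, \eqref{P3} implies $|\Phi'(\psi)|_{H_p^1}\le C(1+|\psi|_\infty^\alpha)(1+|\psi|_{H_p^1})$. As $\psi$ is bounded in $H_2^1\hookrightarrow L_q$, the Gagliardo-Nirenberg inequality yields $|\psi|_\infty\le C|\psi|_{H_p^3}^{\theta_1}$ and $|\psi|_{H_p^1}\le C|\psi|_{H_p^3}^{\theta_2}$, with
$$\theta_1=\frac{n/q}{3-n/p+n/q},\qquad\theta_2=\frac{n/2-n/p}{2+n/2-n/p}.$$
We have $\kappa:=\alpha\theta_1+\theta_2<1$ if we take $q$ large for $n\le2$, and $q=6$ for $n=3$. In the latter case $\kappa<1$ is equivalent to $\alpha<4$. Applying Theorem \ref{main} on $J_0$, with $\Phi'(\psi)$ extended by zero beyond $T$, we obtain
$$|\psi|_{Z^1}+|\mu|_{Z^2}\le C\big(1+|\Phi'(\psi)|_{L_p(J;H_p^1)}\big)\le C\big(1+|\psi|_{Z^1}^\kappa\big).$$
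So the solution belongs to $Z^1\times Z^2$ on $[0,T_*]$. If $T_*<T_0$ it could be continued, hence $T_*=T_0$.

These bounds are uniform on bounded sets of data. For two solutions with data in such a set, let $d(t)=\sup_{s\le t}|\psi(s)-\tilde\psi(s)|_{B_{pp}^{3-2/p}}^p$, and let $d_0$ be the $p$-th power of the distance between the data. Theorem \ref{main} and the Lipschitz property in Remark \ref{semi} give $d(t)\le Cd_0+C\int_0^td(s)\,ds$. Hence $d\le Cd_0$, and by Theorem \ref{main} the $p$-th power of the distance in $Z^1\times Z^2$ obeys the same bound. This proves the following theorem, which contains \cite[Theorem 6.1]{W}.

\begin{thm}\label{global}
Under the assumptions of this section, \eqref{CHG} has exactly one solution in $Z^1\times Z^2$ on $J_0$, and it depends continuously on the data. If $f=g=h_1=h_2=0$, condition \eqref{P2} may be omitted, and the solutions define a global semiflow on $\{\psi_0\in B_{pp}^{3-2/p}(\Om):\pa_\nu\psi_0=0\}$.
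\end{thm}

\section{Asymptotic Behavior}

Let $n\le3$, $f=g=h_1=h_2=0$, and $\psi_0\in H_2^2$ with $\pa_\nu\psi_0=0$. Assume that $\Phi$ is real analytic and satisfies \eqref{P1} and $|\Phi'''(s)|\le C(1+|s|^\gamma)$, where $\gamma\ge1$, and $\gamma<3$ if $n=3$. Then \eqref{P3} holds with $\alpha=\gamma+1$, and Theorem \ref{global} with $p=2$ gives a global solution. Its mean value is constant. The stationary problem is
\begin{equation}\label{stat}
-\De\ph+\Phi'(\ph)=\overline{\Phi'(\ph)}\ \text{ in }\Om,\qquad\pa_\nu\ph=0\ \text{ on }\Ga.
\end{equation}

Like \cite{W}, we use the {\L}ojasiewicz-Simon inequality in the form of \cite[Proposition 6.6]{CFP}: under the above assumptions on $\Phi$, for each solution $\ph\in H_2^2$ of \eqref{stat} there are $s\in(0,1/2]$ and $C,\sigma>0$ such that
\begin{equation}\label{LS}
|E(u)-E(\ph)|^{1-s}\le C|E'(u)|_{V_2^*}\quad\text{if }u\in\ph+V_2,\ |u-\ph|_{H_2^1}\le\sigma.
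\end{equation}
The last step of the proof below is the argument of \textsc{Simon} \cite{Sim}. In place of compactness of the orbit we use convergence of the energy, a device familiar from \textsc{Ball} \cite{Ball}. For a related way of avoiding uniform regularity estimates, see \textsc{Grasselli \& Poiatti} \cite{GP}. The result is \cite[Theorem 7.4]{W}.

\begin{thm}
As $t\to\infty$, $\psi(t)$ converges in $H_2^1(\Om)$ to a solution $\ph\in H_2^2(\Om)$ of \eqref{stat}.
\end{thm}

\begin{proof}
By \eqref{energy} we have $\frac d{dt}E(\psi)\le-\ep\delta^2$. Together with \eqref{P1}, this shows that $\psi$ is bounded in $H_2^1$, that $E(\psi(t))$ decreases to a limit $E_\infty$, and that $\delta\in L_2(\R_+)$. Since $\overline\mu=\overline{\Phi'(\psi)}$, the second equation and Poincar\'e's inequality give, for almost all $t$,
\begin{equation}\label{res}
|E'(\psi)|_{V_2^*}\le C\big|-\De\psi+\Phi'(\psi)-\overline{\Phi'(\psi)}\big|_2\le C\delta.
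\end{equation}
If $n\le2$, then $\Phi'(\psi)$ is bounded in $L_2$. If $n=3$, the Gagliardo-Nirenberg inequality gives
$$|\Phi'(\psi)|_2\le C\big(1+|\psi|_\infty^{\alpha-2}|\psi|_6^3\big)\le C\big(1+|\psi|_{H_2^2}^{(\alpha-2)/2}\big),$$
and $(\alpha-2)/2<1$. In both cases \eqref{res} implies $|\psi|_{H_2^2}\le C(1+\delta)$.

Choose times $t_k\to\infty$ at which these estimates hold and $\delta(t_k)\to0$. Along a subsequence, $\psi(t_k)$ converges to some $\ph$, weakly in $H_2^2$ and strongly in $H_2^1\cap C(\overline\Om)$. Then $\ph$ solves \eqref{stat} by \eqref{res}, and $E(\ph)=E_\infty$.

We claim that
\begin{equation}\label{up}
s_k\to\infty\text{ and }\psi(s_k)\to\ph\text{ in }L_2\quad\Longrightarrow\quad\psi(s_k)\to\ph\text{ in }H_2^1.
\end{equation}
Indeed, the convergence holds weakly in $H_2^1$. Since $|\Phi(r)|\le C(1+|r|^{\alpha+2})$ and $H_2^1$ embeds compactly into $L_{\alpha+2}$, we have $\int\Phi(\psi(s_k))\to\int\Phi(\ph)$. As $E(\psi(s_k))\to E(\ph)$, it follows that $|\nabla\psi(s_k)|_2\to|\nabla\ph|_2$, which proves the claim.

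By \eqref{up} there are $\rho,t^*>0$ such that \eqref{LS} applies to $\psi(t)$ whenever $t\ge t^*$ and $|\psi(t)-\ph|_2\le\rho$. We may assume $E(\psi(t))>E_\infty$ for all $t$, for otherwise $\psi$ is eventually constant. Put $H(t)=(E(\psi(t))-E_\infty)^s$. At almost all such times, \eqref{LS} and \eqref{res} give
$$-H'\ge s\ep\,\delta^2\,(E(\psi)-E_\infty)^{s-1}\ge C^{-1}\delta\ge C^{-1}|\pa_t\psi|_2.$$
Take $k$ so large that $t_k\ge t^*$ and $|\psi(t_k)-\ph|_2+CH(t_k)<\rho$. Integrating the last inequality shows that $|\psi(t)-\ph|_2$ never reaches $\rho$ for $t\ge t_k$, and that $\pa_t\psi\in L_1(t_k,\infty;L_2)$. Hence $\psi(t)$ converges in $L_2$, necessarily to $\ph$. By \eqref{up} it converges in $H_2^1$.
\end{proof}

\end{document}
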